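\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\df}{\overset{def}{=}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Optimal weights in bilinear dispersive estimates]{Bilinear dispersive estimates via space-time resonances: the optimal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two free dispersive waves with data in the weighted space $L^{2,\gamma}(\R^d)$ drive a third wave through a resonant quadratic term. We show that the third wave decays like $t^{-3/2}$ in dimension three exactly when $\gamma\ge1$, and like $t^{-1}\log t$ in dimension two exactly when $\gamma>1$. Bernicot and Germain obtained these rates for $\gamma>3/2$, under three non-degeneracy conditions on the space-time resonances. We use only the first condition, which in dimension two is also necessary. Sharp bounds for all weights and all dimensions $d\ge2$ are given as well.
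\end{abstract}
\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The set up}
Let $d\ge2$, and let $a,b,c$ be smooth real functions on $\R^d$. We study the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
i\partial_tu+a(D)u=T_m(v,w)\\
i\partial_tv+b(D)v=0\\
i\partial_tw+c(D)w=0
\end{array}\right.
\qquad (u,v,w)|_{t=0}=(0,f,g),
\end{equation}
where $m\in\mathcal C_0^\infty(\R^{2d})$ and
$$
T_m(f,g)(x)\df\iint e^{ix\cdot(\eta+\zeta)}m(\eta,\zeta)\widehat f(\eta)\widehat g(\zeta)\,d\eta\,d\zeta .
$$
The output frequency $\eta+\zeta$ is denoted by $\xi$. Our standing hypothesis is that the three waves disperse:
\begin{equation}\label{hess}
\Hess[a](\xi),\ \Hess[b](\eta),\ \Hess[c](\zeta)\quad\mbox{are invertible on }\Supp m.
\end{equation}
For $\gamma\ge0$, set $\|f\|_{L^{2,\gamma}}=\|\langle x\rangle^\gamma f\|_{L^2}$, and let $N_\gamma(t)$ be the best constant in
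$$
\|u(t)\|_{L^\infty}\le N_\gamma(t)\,\|f\|_{L^{2,\gamma}}\|g\|_{L^{2,\gamma}} .
$$
Our problem is the following: {\bf how large must $\gamma$ be for $u$ to decay as fast as it does for Schwartz data, and what is the size of $N_\gamma(t)$ below this threshold?}

\subsection{Space-time resonances}
By Duhamel's formula,
\begin{equation}\label{duhamel}
iu(t,x)=\int_0^t\Lambda_s\,ds,\qquad \Lambda_s\df\iint e^{i\psi_s}m(\eta,\zeta)\widehat f(\eta)\widehat g(\zeta)\,d\eta\,d\zeta,
\end{equation}
where
$$
\psi_s\df x\cdot\xi+ta(\xi)+s\phi(\eta,\zeta),\qquad \phi(\eta,\zeta)\df b(\eta)+c(\zeta)-a(\eta+\zeta).
$$
The time resonances and the space-time resonances form the sets
$$
\mathcal T\df\{(\eta,\zeta)\in\Supp m:\ \phi=0\},\qquad
\mathcal R\df\{(\eta,\zeta)\in\mathcal T:\ \nabla b(\eta)=\nabla c(\zeta)\}.
$$
Our main theorem requires one condition on them:
\begin{itemize}
\item[(A1)] $\Hess[b](\eta)+\Hess[c](\zeta)$ is invertible on $\mathcal R$.
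\end{itemize}
This matrix is the Hessian of $\eta\mapsto\phi(\eta,\xi-\eta)$. For a refinement at small weights we also use the condition
\begin{itemize}
\item[(B)] $(\nabla b(\eta)-\nabla a(\xi))^T\,(\Hess[a](\xi))^{-1}\,(\nabla c(\zeta)-\nabla a(\xi))\neq0$ on $\mathcal T$.
\end{itemize}
On $\mathcal R$, this is the generic condition (2.1) of \cite{BG}. If it holds there, then (B) holds after restricting $m$ to a neighborhood of $\mathcal R$.

\subsection{Previous results}
The space-time resonance method is due to Germain, Masmoudi and Shatah \cite{GMS}. Bernicot and Germain studied \eqref{system} in dimension one in \cite{BG1}, and in dimensions two and three in \cite{BG}. Theorem 1.2 of \cite{BG} states that
\begin{equation}\label{old}
N_\gamma(t)\lesssim t^{-1}\log t\quad(d=2),\qquad N_\gamma(t)\lesssim t^{-3/2}\quad(d=3),\qquad\mbox{if }\gamma>\tfrac32 .
\end{equation}
Besides (A1), it assumes a condition (A2), namely $\nabla a(\xi)\ne\nabla c(\zeta)$ on $\mathcal R$, and a condition (A3) on the Hessians of $a+\sigma\phi$ for $0\le\sigma\le1$. Remark 1.3 of that paper leaves open whether $3/2$ can be lowered, and indicates an extension to $d\ge4$ with $\gamma>d/2$. For $\gamma<3/2$, Corollaries 4.3 and 4.5 there give the rates $t^{-2\gamma/3+\epsilon}$ if $d=2$ and $t^{-\gamma+\epsilon}$ if $d=3$.

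Condition (A1) comes from Ionescu and Pausader \cite{IP}. As noted in \cite{BG}, their analysis yields a rate slightly better than $t^{-1}$ when $d=3$ and $\gamma>1$. Nonlinear problems with curved resonant sets are also treated in \cite{G,Deng} in dimension three and in \cite{DIP,DIPP,Zhu} in dimension two. These works use norms designed to close a nonlinear iteration, and do not aim at the size of $N_\gamma(t)$. We are not aware of an earlier improvement of \eqref{old}.

\subsection{Main results and organisation of the paper}
All estimates are stated for large $t$.

\subsubsection{The optimal weights}

\begin{theorem}\label{main}
Assume \eqref{hess} and (A1). Then
$$
\begin{array}{lll}
\mbox{if }d=2,& N_\gamma(t)\lesssim t^{-1}\log t&\mbox{for }\gamma>1,\quad\mbox{and}\quad N_1(t)\lesssim t^{-1}(\log t)^2;\\[3pt]
\mbox{if }d=3,& N_\gamma(t)\lesssim t^{-3/2}&\mbox{for }\gamma\ge1;\\[3pt]
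\mbox{if }d\ge4,& N_\gamma(t)\lesssim t^{-d/2}&\mbox{for }\gamma>d/4,\quad\mbox{and for $\gamma=d/4$ if $d\ge5$}.
\end{array}
$$
If $m$ does not vanish identically on $\mathcal R$, then each of these inequalities can be reversed, and $t^{d/2}N_\gamma(t)$ grows at least like a positive power of $t$ whenever $\gamma<\max(1,d/4)$.
\end{theorem}

Thus (A2) and (A3) are not needed, and the threshold is optimal for each resonant system.

\subsubsection{The whole range of weights}
Theorem \ref{main} is contained in parts (i) and (ii) of the next result. Define
$$
D^+_\gamma(t)\df t^{-\min\left(2\gamma,\ \frac d2-1+\gamma,\ \frac d2\right)}\,\ell\,\ell',\qquad
D^-_\gamma(t)\df t^{-\min\left(2\gamma,\ \frac{d-1+\gamma}2,\ \frac d2\right)}\,\ell,
$$
with the logarithmic factors
$$
\ell\df\begin{cases}(\log t)^2&\mbox{if }d=2,\ \gamma=1\\ \log t&\mbox{if }d=2,\ \gamma>1\\ 1&\mbox{otherwise,}\end{cases}
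\qquad
\ell'\df\begin{cases}\log t&\mbox{if }d\le4,\ \gamma=\frac d2-1\\ 1&\mbox{otherwise.}\end{cases}
$$

\begin{theorem}\label{range}
Assume \eqref{hess} and (A1), and let $\gamma\ge0$.
\begin{itemize}
\item[(i)] $N_\gamma\lesssim D^+_\gamma$.
\item[(ii)] If $m$ does not vanish identically on $\mathcal R$, then $N_\gamma\gtrsim D^-_\gamma$.
\item[(iii)] If $a=b=c=\frac12|\cdot|^2$ and $m=1$ near the origin, then $N_\gamma\sim D^+_\gamma$.
\item[(iv)] If (B) holds, then $N_\gamma\lesssim D^-_\gamma$, with an extra factor $\log t$ in the case $d=2$, $\frac13\le\gamma<1$.
\end{itemize}
\end{theorem}

By (iii), the bound (i) cannot be improved for any $d$ or $\gamma$, logarithms included. By (ii) and (iv), the exact order of $N_\gamma$ is $D_\gamma^-$ for every resonant system satisfying (B), except for the logarithmic gap in (iv), which we have not closed.

\begin{corollary}\label{lq}
Assume \eqref{hess} and (A1). Let $2\le q\le\infty$ and $\gamma_q=\max(1,\frac d4)-\frac d{2q}$. If $\gamma>\gamma_q$, or if $\gamma=\gamma_q$ and $d\notin\{2,4\}$, then
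$$
\|u(t)\|_{L^q}\lesssim t^{-\frac d2+\frac dq}\|f\|_{L^{2,\gamma}}\|g\|_{L^{2,\gamma}},
$$
with an extra factor $\log t$ if $d=2$. For the system in (iii), this fails when $0\le\gamma<\gamma_q$.
\end{corollary}

\subsubsection{The role of (A1)}

\begin{proposition}\label{necessity}
Assume \eqref{hess}, and let $\gamma\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] If $d=2$ and (A1) fails at a point of $\mathcal R$ where $m\neq0$, then $\limsup_{t\to\infty}t^{11/12}N_\gamma(t)>0$.
\item[(ii)] For every $d$, there is a system violating (A1) with $N_\gamma(t)\gtrsim t^{-(d-1)/2}$.
\end{itemize}
\end{proposition}

\begin{remark}
\begin{itemize}
\item In dimension three, a free wave decays like $t^{-3/2}$ for all data in $L^{2,\gamma}$ only if $\gamma>3/2$. Hence $u$ may decay faster than the waves that create it. The exponent $1$ is that of the Kato--Yajima resolvent estimate \cite{KY}: formally, the limiting profile of $u$ at frequency $\xi$ is a matrix element of the resolvent of the multiplier $\eta\mapsto\phi(\eta,\xi-\eta)$.
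\item For gravity-capillary water waves, $a=b=c=-(|\cdot|+|\cdot|^3)^{1/2}$ in suitable units, and the circle $\{\eta=\zeta,\ |\eta|^2=\frac12\}$ is space-time resonant \cite[Section 5]{BG}. On it, the three Hessians are negative definite and $\nabla a(2\eta)\neq\nabla a(\eta)$. So \eqref{hess}, (A1) and (B) hold for symbols supported near this circle.
\end{itemize}
\end{remark}

The upper bounds are proved in Section \ref{upper} and the lower bounds in Section \ref{lower}. The main difficulty comes from the times $s\sim t-s\sim t$, where the Hessian of $\psi_s$ may degenerate. After a rescaling centered at the frequencies that travel with velocity $x/t$, we show that (A1) forces a suitable minor of size $d+2$ of the Hessian in $(\eta,\zeta,s)$ to be nonzero. A classical $L^2$ bound, proved in the Appendix, then applies.

\subsection{Notations}
\begin{itemize}
\item The Fourier transform is unitary on $L^2$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
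\item Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $a,b,c,m$ and on the exponents, but not on $t,x,f,g$.
\item $M$ denotes an arbitrarily large exponent.
\item A \emph{localized pair} consists of functions $f,g$ of $L^2$ norm at most $1$, supported in balls centered at $0$ with dyadic radii at least $1$. We call the smaller radius $R$ and the larger one $R'$, and we set $P\df RR'$.
\item $\|\mathcal B\|_\gamma$ is the norm of a bilinear form $\mathcal B$ on $L^{2,\gamma}\times L^{2,\gamma}$.
\end{itemize}

\section{Bilinear dispersive bounds}\label{upper}

\subsection{Reduction to localized data}
We fix $(t,x)$ and regard $\Lambda_s$ as a bilinear form in $(f,g)$. Its kernel is
$$
K_s(y,z)=(2\pi)^{-d}\iint e^{i(\psi_s-y\cdot\eta-z\cdot\zeta)}m(\eta,\zeta)\,d\eta\,d\zeta .
$$
The operator $T_m$ is an integrable superposition of products of translates, so it obeys H\"older's inequality. Since $\Lambda_s=[e^{i(t-s)a(D)}T_m(v(s),w(s))](x)$, the linear dispersive estimate gives
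\begin{equation}\label{trivial}
|\Lambda_s|\lesssim\langle t-s\rangle^{-d/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}

By a partition of unity, it suffices to fix $(\eta_0,\zeta_0)\in\Supp m$ and to treat symbols supported in a ball of small radius $r$ around this point. Let $A_0,B_0,C_0$ be the Hessians of $a,b,c$ at $\xi_0=\eta_0+\zeta_0$, $\eta_0$, $\zeta_0$. We multiply the remainders in the second order Taylor expansions of $a,b,c$ by cutoffs at scale $r$, equal to $1$ at the frequencies involved. This leaves $u$ unchanged. All derivatives of $a,b,c$ of order at least two are now bounded, and
\begin{equation}\label{global}
\Hess[a]=A_0+O(r),\quad \Hess[b]=B_0+O(r),\quad \Hess[c]=C_0+O(r)\quad\mbox{on }\R^d.
\end{equation}
In particular $\nabla a,\nabla b,\nabla c$ are bi-Lipschitz diffeomorphisms of $\R^d$. Constants in $O(r)$ are independent of $r$; all other constants may depend on it.

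After $r$, we choose a small $\epsilon\in(0,r)$. Let $\chi_1+\chi_2+\chi_3=1$ be a smooth partition of unity on $[0,1]$, with supports in $[0,2\epsilon]$, $[\epsilon,1-\epsilon]$ and $[1-2\epsilon,1]$ respectively. Then
$$
iu=u_1+u_2+u_3,\qquad u_j\df\int_0^t\chi_j(s/t)\Lambda_s\,ds .
$$

\begin{proposition}\label{dyadic}
Let $(f,g)$ be a localized pair. If $(1-2\epsilon)t\le s\le t$, then
\begin{equation}\label{late}
|\Lambda_s|\lesssim\min\big(\langle t-s\rangle^{-d/2},\ t^{-d}P^{d/2}\big).
\end{equation}
If $\phi(\eta_0,\zeta_0)=0$ and $P\le t$, then
\begin{equation}\label{key}
t^{d/2}\big(|u_1|+|u_2|\big)\lesssim
\begin{cases}
P\log(2t/P)&\mbox{if }d=2\\
P\big[(R/R')^{1/4}+(P/t)^{1/2}\big]&\mbox{if }d\ge3.
\end{cases}
\end{equation}
\end{proposition}

The bound \eqref{late} is immediate. For these values of $s$, the Hessian of $\psi_s/t$ in $(\eta,\zeta)$ is $\operatorname{diag}(B_0,C_0)+O(r)$. Lemma \ref{osc} with $n=0$ gives $|K_s|\lesssim t^{-d}$, and we combine this with $\|f\|_{L^1}\|g\|_{L^1}\lesssim P^{d/2}$ and \eqref{trivial}. The bound \eqref{key} is proved in the next two subsections.

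\begin{proof}[Proof of Theorem \ref{range} (i)]
Suppose that a bounded form on $L^2\times L^2$ satisfies $|\mathcal B|\le\Gamma(R,R')$ on localized pairs. Decompose $f$ and $g$ on dyadic annuli. By Schur's test, $\|\mathcal B\|_\gamma$ is controlled by the supremum of the row sums of the symmetric matrix $P^{-\gamma}\Gamma$, indexed by the two radii. If $\Gamma$ depends only on $P$, this is at most the dyadic sum $\sum_PP^{-\gamma}\Gamma(P)$. In particular,
\begin{equation}\label{sum}
\Gamma\le\min(\Gamma_0,\Gamma_1P^k)\quad\Longrightarrow\quad\|\mathcal B\|_\gamma\lesssim \Gamma_0^{1-\gamma/k}\,\Gamma_1^{\gamma/k}\quad\mbox{for }0\le\gamma<k,
\end{equation}
where the case $\gamma=0$ holds by density.

\step{Step 1: no time resonance.} If $\phi(\eta_0,\zeta_0)\ne0$, we compute the integral in $s$:
\begin{equation}\label{normal}
iu=\widetilde\Lambda_t-\widetilde\Lambda_0,
\end{equation}
where $\widetilde\Lambda_s$ has symbol $m/(i\phi)$. By \eqref{trivial}, $\|\widetilde\Lambda_0\|_0\lesssim t^{-d/2}$. By \eqref{late} and \eqref{sum}, $\|\widetilde\Lambda_t\|_\gamma\lesssim t^{-2\gamma}$ for $\gamma\le d/4$. The resulting rate $t^{-\min(2\gamma,d/2)}$ is at most $D^\pm_\gamma$. In the rest of the proof of Theorem \ref{range} (i) and (iv), we assume $\phi(\eta_0,\zeta_0)=0$.

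\step{Step 2: the term $u_3$.} By \eqref{late} and \eqref{sum},
$$
\|u_3\|_\gamma\lesssim t^{-2\gamma}\int_0^t\langle\tau\rangle^{\gamma-\frac d2}\,d\tau\lesssim
\begin{cases}
t^{-2\gamma}&\mbox{if }\gamma<\frac d2-1\\
t^{2-d}\log t&\mbox{if }\gamma=\frac d2-1\\
t^{1-\frac d2-\gamma}&\mbox{if }\frac d2-1<\gamma<\frac d2 .
\end{cases}
$$
If $d\ge3$ and $\gamma\ge d/2$, we use the bound for the weight $(d-1)/2$. If $d=2$ and $\gamma\ge1$, we use $\|u_3\|_1\lesssim t\sum_PP^{-1}\min(1,t^{-2}P)\lesssim t^{-1}\log t$. In all cases $\|u_3\|_\gamma\lesssim D_\gamma^+$.

\step{Step 3: the term $u_1+u_2$.} Let $\mathcal B=t^{d/2}(u_1+u_2)$. We have $\Gamma\lesssim t$ by \eqref{trivial}, and \eqref{key} applies when $P\le t$. Hence $\Gamma\lesssim\min(t,t^{1-k}P^k)$ for every $0<k<1$, and $\|\mathcal B\|_\gamma\lesssim t^{1-\gamma}$ for $\gamma<1$. If $d\ge3$, then
$$
\Gamma/P\lesssim(R/R')^{1/4}+\min(P/t,\,t/P)^{1/2}.
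$$
This matrix has bounded row sums, so $\|\mathcal B\|_1\lesssim1$. If $d=2$, then
$$
\|\mathcal B\|_\gamma\lesssim\sum_{P\le t}P^{1-\gamma}\log(2t/P)+\sum_{P>t}tP^{-\gamma},
$$
which is $O((\log t)^2)$ for $\gamma=1$ and $O(\log t)$ for $\gamma>1$.
\end{proof}

We make two reductions for the proof of \eqref{key}. The hypotheses are symmetric in the two inputs, so we may assume that $g$ is supported in $\{|z|\le R\}$ and $f$ in $\{|y|\le R'\}$. Next, $R'\le P\le t$. If $|x|/t$ is large, integration by parts gives $K_s=O(t^{-M})$ on these supports, which is enough. So we assume $|x|\lesssim t$. Finally, set
$$
V\df\nabla b(\eta_0)-\nabla c(\zeta_0).
$$
By (A1), either $V\neq0$ or $B_0+C_0$ is invertible.

\subsection{Study of $u_1$ corresponding to early times}
We obtain a dispersive bound for a parametrix, in the manner of \cite{BGT}, and then gain off the diagonal $R=R'$, as in the endpoint argument of Keel and Tao \cite{KT}. Throughout this subsection, $0\le s,s'\le2\epsilon t$.

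\step{Step 1: stationary phase in $\xi$.} With $\sigma=s/t$ and $Z=(x-z)/t$, the phase of $K_s$ is
$$
t\big[Z\cdot\xi+a(\xi)+\sigma\phi(\eta,\xi-\eta)\big]+(z-y)\cdot\eta .
$$
If $|Z+\nabla a(\xi_0)|$ exceeds a large multiple of $r$, then $K_s=O(t^{-M})$ by integration by parts in $\xi$. Discarding this part of $g$, we assume that $Z=-\nabla a(\xi_0)+O(r)$ on $\Supp g$.

The Hessian in $\xi$ of the bracket is $A_0+O(r)$ everywhere. The bracket therefore has a single critical point $\Xi(\sigma,Z,\eta)$, with a smooth critical value $W(\sigma,Z,\eta)$. At $\sigma=0$ neither depends on $\eta$, and we write $W_0(Z)=W(0,Z,\eta)$.

We use stationary phase with parameters \cite[Corollary 1.1.8]{So}: an oscillatory integral over $\R^d$, with a smooth compactly supported amplitude and a single non-degenerate critical point of value $W$, equals $t^{-d/2}e^{itW}$ times a function whose derivatives of all orders in the parameters are locally bounded, uniformly in $t\ge1$. This gives
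\begin{equation}\label{parametrix}
t^{d/2}K_s(y,z)=e^{itW_0(Z)}\int e^{i(\Theta(s,z,\eta)-y\cdot\eta)}\alpha(s,z,\eta)\,d\eta,
\end{equation}
where
$$
\Theta(s,z,\eta)\df z\cdot\eta+t\big(W(\sigma,Z,\eta)-W_0(Z)\big).
$$
The amplitude $\alpha$ is supported in $|\eta-\eta_0|\le r$, and is uniformly bounded with all its $\eta$-derivatives. Note that $\Theta(0,y,\eta)=y\cdot\eta$.

\step{Step 2: a dispersive bound.} We have $\partial_s\Theta=\phi(\eta,\Xi-\eta)$. For $z\in\Supp g$ and $|\eta-\eta_0|\le r$, it follows that
\begin{equation}\label{hamiltonian}
\nabla_\eta\partial_s\Theta=V+O(r),\qquad\Hess_\eta[\partial_s\Theta]=B_0+C_0+O(r).
\end{equation}
Indeed, this holds at $\sigma=0$, where $\Xi=\xi_0+O(r)$ is independent of $\eta$, and it persists for $\sigma\le2\epsilon$ if $\epsilon$ is small. Moreover, $\nabla_z\Theta$ and its $\eta$-derivatives are bounded for $|z|\le t$.

Let $z\in\Supp g$, $|z'|\le t$, and $|z-z'|\le\kappa_1|s-s'|$ with $\kappa_1$ small. Then
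$$
\frac{\Theta(s,z,\eta)-\Theta(s',z',\eta)}{s-s'}
$$
is an average of $\partial_s\Theta(\cdot,z,\eta)$, up to an error which is $O(\kappa_1)$ with all its $\eta$-derivatives. By \eqref{hamiltonian}, either its gradient or its Hessian determinant is bounded away from zero. Integration by parts in the first case, and Lemma \ref{osc} with $n=0$ in the second, give
\begin{equation}\label{disp}
\left|\int e^{i(\Theta(s,z,\eta)-\Theta(s',z',\eta))}\beta(\eta)\,d\eta\right|\lesssim|s-s'|^{-d/2}
\end{equation}
for every amplitude $\beta$ with the properties of $\alpha$.

\step{Step 3: integration in time.} If $s\ge2P/\kappa_1$, we can apply \eqref{disp} with $(s',z')=(0,y)$ for all $y\in\Supp f$. Together with \eqref{trivial}, this yields
\begin{equation}\label{fixed}
t^{d/2}|\Lambda_s|\lesssim\min(1,P/s)^{d/2}.
\end{equation}
For $d=2$, we integrate in $s$ and obtain \eqref{key} for $u_1$.

Let $d\ge3$ and $G_s(y)=t^{d/2}\int K_s(y,z)g(z)\,dz$. Then $t^{d/2}\Lambda_s=\int fG_s$, and $\|G_s\|_{L^2}\lesssim1$ by \eqref{trivial}. Compute $\langle G_s,G_{s'}\rangle$ from \eqref{parametrix} by Plancherel's theorem, and apply \eqref{disp} when $|s-s'|\ge2R^2/\kappa_1$. Since $\|g\|_{L^1}^2\lesssim R^d$, we get
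$$
|\langle G_s,G_{s'}\rangle|\lesssim\min\big(1,R^2/|s-s'|\big)^{d/2}.
$$
The integral of the right-hand side in $s'$ is $O(R^2)$. By the $TT^*$ argument and Schur's test,
$$
\int_0^{2\epsilon t}t^d|\Lambda_s|^2\,ds\lesssim R^2 .
$$
We use this and the Cauchy--Schwarz inequality for $s\le S$, and \eqref{fixed} for $s\ge S$:
$$
t^{d/2}|u_1|\lesssim S^{1/2}R+P^{3/2}S^{-1/2}.
$$
The choice $S=P^{3/2}/R$ gives the bound $P^{3/4}R^{1/2}=P(R/R')^{1/4}$, as required.

\subsection{Study of $u_2$ corresponding to intermediate times}
Suppose first that $V\ne0$. Applying $\nabla_\eta-\nabla_\zeta$ to the phase of $K_s$ gives $s(V+O(r))-y+z$. If $R'/t$ is small, then $K_s=O(t^{-M})$ for $s\ge\epsilon t$. Otherwise $P\sim t$, and \eqref{key} for $u_2$ follows from \eqref{trivial}. We may therefore assume that $B_0+C_0$ is invertible.

\step{Step 1: rescaling.} Add the linear function with gradient $x/t$ to each of $a,b,c$. This preserves $\phi$ and the Hessians, and reduces matters to $x=0$. By \eqref{global}, $b$ and $c$ now have unique critical points $\eta_*$ and $\zeta_*$, which lie in a bounded set.

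Decompose $m$ smoothly into pieces on which $|(\eta-\eta_*,\zeta-\zeta_*)|$ lies in $[\delta/2,2\delta]$, for $\delta=2\delta_0,4\delta_0,\dots$, and one piece on which it is at most $2\delta_0$, where $\delta_0=t^{-1/2}$. Only scales $\delta\lesssim1$ occur. For each $\delta\ge\delta_0$, set $\lambda=t\delta^2\ge1$ and
\begin{gather*}
b_\delta(\eta)=\frac{b(\eta_*+\delta\eta)-b(\eta_*)}{\delta^2},\qquad
c_\delta(\zeta)=\frac{c(\zeta_*+\delta\zeta)-c(\zeta_*)}{\delta^2},\\
a_\delta(\xi)=\frac{a(\eta_*+\zeta_*+\delta\xi)-b(\eta_*)-c(\zeta_*)}{\delta^2},\\
\Psi(\eta,\zeta,\sigma)=(1-\sigma)a_\delta(\eta+\zeta)+\sigma b_\delta(\eta)+\sigma c_\delta(\zeta).
\end{gather*}
The functions $a_\delta,b_\delta,c_\delta$ satisfy \eqref{global} and have uniformly bounded derivatives of order at least two. Also $|\nabla b_\delta(\eta)|\sim|\eta|$ and $|\nabla c_\delta(\zeta)|\sim|\zeta|$.

Define $\widehat F(\eta)=\delta^{d/2}\widehat f(\eta_*+\delta\eta)$ and $\widehat G(\zeta)=\delta^{d/2}\widehat g(\zeta_*+\delta\zeta)$. Then $F$ and $G$ have $L^2$ norm at most $1$, and are supported in the balls of radii $\delta R'$ and $\delta R$. A change of variables gives
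$$
t^{d/2}|u_2|\le\sum_\delta t\lambda^{d/2}|I_\delta|,\qquad
I_\delta\df\iiint e^{i\lambda\Psi}\chi_2(\sigma)m_\delta(\eta,\zeta)\widehat F(\eta)\widehat G(\zeta)\,d\eta\,d\zeta\,d\sigma .
$$
The symbols $m_\delta$ have uniformly bounded derivatives. They are supported in $|(\eta,\zeta)|\le2$, and also in $|(\eta,\zeta)|\ge1/2$ if $\delta>\delta_0$.

\step{Step 2: small scales.} Fix $\sigma$ and apply Lemma \ref{osc} with $n=d$ and $k=0$. The relevant matrix is $(1-\sigma)\Hess[a_\delta]$. Since $\|\widehat F\|_{L^2(|\eta|\le2)}\lesssim\min(1,\|F\|_{L^1})$, and likewise for $G$,
$$
t\lambda^{d/2}|I_\delta|\lesssim t\min(1,\delta R)^{d/2}\min(1,\delta R')^{d/2}.
$$
Let $\kappa>0$ be a small constant, chosen below. The scale $\delta_0$ and the scales $\delta<R'/(\kappa t)$ contribute in total at most a multiple of
\begin{equation}\label{small}
t(P/t)^{d/2}=P(P/t)^{\frac d2-1}.
\end{equation}

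\step{Step 3: the other scales.} We claim that, if $\delta>\delta_0$ and $\delta\ge R'/(\kappa t)$, then
\begin{equation}\label{large}
t\lambda^{d/2}|I_\delta|\lesssim P\,\mu(\delta R)\,\mu(\delta R'),\qquad\mu(\rho)\df\min\big(\rho^{\frac d2-1},\rho^{-\frac12}\big).
\end{equation}
At these scales, $F$ and $G$ are supported in the ball of radius $\kappa\lambda$.

Consider first a part of the amplitude on which $|\nabla_{\eta,\zeta}\Psi|\ge4\kappa$. Write $\widehat F$ and $\widehat G$ as Fourier integrals and integrate by parts in $(\eta,\zeta)$. The contribution to $I_\delta$ is $O(\lambda^{-M}(\delta^2P)^{d/2})$. This is compatible with \eqref{large}, because $\rho^{d/2-1}\le\lambda^d\mu(\rho)$ for $\rho\le\lambda$. If $|\nabla a_\delta(0)|$ is large, this argument covers the whole amplitude.

Otherwise, all derivatives of $\Psi$ of order at least two in $(\eta,\zeta,\sigma)$ are uniformly bounded. By a partition of unity at a small fixed scale, we are left with boundedly many pieces of small diameter on which $|\nabla_{\eta,\zeta}\Psi|\le5\kappa$. The full Hessian of $\Psi$ is
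\begin{equation}\label{matrix}
\begin{pmatrix}A+B&A&h\\ A&A+C&h'\\ h^T&h'^T&0\end{pmatrix},
\end{equation}
where
\begin{gather*}
A=(1-\sigma)\Hess[a_\delta],\qquad B=\sigma\Hess[b_\delta],\qquad C=\sigma\Hess[c_\delta],\\
h=\nabla b_\delta-\nabla a_\delta,\qquad h'=\nabla c_\delta-\nabla a_\delta .
\end{gather*}
The matrices $A,B,C,B+C$ and their inverses are uniformly bounded. Furthermore,
$$
\nabla_\eta\Psi-\nabla_\zeta\Psi=\sigma(\nabla b_\delta-\nabla c_\delta)=\sigma(h-h'),\qquad
\nabla_\eta\Psi=\nabla b_\delta-(1-\sigma)h .
$$
Since $|\nabla b_\delta|+|\nabla c_\delta|\sim1$ on $\Supp m_\delta$, we find that $h'=h+O(\kappa)$ and $|h|\sim1$ on the remaining pieces, with constants independent of the small number $\kappa$. The following lemma is proved at the end of this subsection.

\begin{lemma}\label{minor}
Let $A,B,C$ be symmetric matrices such that $A,B,C,B+C$ are invertible, and let $h=h'\ne0$. Then there are indices $j,l$ such that the minor of \eqref{matrix} with rows $(\eta,\zeta_l,\sigma)$ and columns $(\zeta,\eta_j,\sigma)$ is nonzero.
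\end{lemma}

By compactness, the largest of these minors is bounded below in absolute value over our range of $(A,B,C,h)$. This remains true for $h'=h+O(\kappa)$ if $\kappa$ is small. If the pieces are small enough, one pair $(j,l)$ works on a whole piece.

Put $\theta=(\eta_j,\zeta_l,\sigma)$, and let $p,p'\in\R^{d-1}$ be the other coordinates of $\eta,\zeta$. Write
$$
\widehat F(\eta)=\frac1{\sqrt{2\pi}}\int_\R e^{-iy_j\eta_j}F_{y_j}(p)\,dy_j,\qquad
\widehat G(\zeta)=\frac1{\sqrt{2\pi}}\int_\R e^{-iz_l\zeta_l}G_{z_l}(p')\,dz_l,
$$
where $F_{y_j}$ and $G_{z_l}$ are partial Fourier transforms. For fixed $y_j$ and $z_l$, apply Lemma \ref{osc} with $n=d-1$ and $k=3$ to the phase $\Psi-(y_j\eta_j+z_l\zeta_l)/\lambda$. Up to sign, the determinant in that lemma is our minor. The piece of $I_\delta$ is therefore bounded by a multiple of
$$
\lambda^{-\frac{d+2}2}\int\|F_{y_j}\|_{L^2(|p|\le2)}\,dy_j\ \int\|G_{z_l}\|_{L^2(|p'|\le2)}\,dz_l .
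$$
(Such mixed norms are familiar from the limiting absorption principle \cite{AH}.) If $F$ is supported in the ball of radius $\rho$, the Cauchy--Schwarz inequality bounds the first integral by a multiple of $\rho^{1/2}\min(1,\rho)^{(d-1)/2}=\rho\mu(\rho)$. The same holds for $G$. As $t\lambda^{-1}(\delta R)(\delta R')=P$, we obtain \eqref{large}.

\step{Step 4: summation.} If $d\ge3$, then $\mu(\rho)\le\min(\rho,1/\rho)^{1/2}$, and hence
$$
\sum_\delta\mu(\delta R)\mu(\delta R')\lesssim(R/R')^{1/2}\log(2R'/R)\lesssim(R/R')^{1/4}.
$$
If $d=2$, then $\mu\le1$, and
$$
\sum_{\delta\ge t^{-1/2}}\mu(\delta R')\lesssim\log(2+\sqrt t/R')\lesssim\log(2t/P).
$$
With \eqref{small}, this proves \eqref{key} for $u_2$ and completes the proof of Proposition \ref{dyadic}.

\begin{proof}[Proof of Lemma \ref{minor}]
Let $\nu=h^TA^{-1}h$. In \eqref{matrix}, the block with rows $\eta$ and columns $\zeta$ is $A$. Its Schur complement, with rows $(\zeta,\sigma)$ and columns $(\eta,\sigma)$, is
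$$
-\begin{pmatrix}B+C+CA^{-1}B&CA^{-1}h\\ h^TA^{-1}B&\nu\end{pmatrix}.
$$
The minor in question thus equals $\pm L_{lj}\det A$, where
$$
L=\nu\,(B+C+CA^{-1}B)-(CA^{-1}h)(BA^{-1}h)^T .
$$
If $\nu=0$, then $L$ has rank one. If $\nu\ne0$, then $LB^{-1}h=\nu(B+C)B^{-1}h\ne0$. In both cases $L\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{range} (iv)}
Since $D^+_\gamma=D^-_\gamma$ in all other cases, we only consider $d\in\{2,3\}$ with $\gamma<1$, and $d=4$ with $\gamma=1$. With $\tau=t-s$, write
$$
\psi_s=[x\cdot\eta+tb(\eta)]+[x\cdot\zeta+tc(\zeta)]-\tau\phi(\eta,\zeta),
$$
and absorb the two brackets into $\widehat f$ and $\widehat g$. Consider a smooth cutoff to $\tau=T\theta$, where $\theta\sim1$ and $1\le T\le t$. We apply Lemma \ref{osc} with $n=d$, $k=1$, $\lambda=T$ and phase $-\theta\phi$. Its matrix
$$
\begin{pmatrix}\theta\Hess[a]&\nabla a-\nabla b\\ (\nabla a-\nabla c)^T&0\end{pmatrix}
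$$
is invertible by (B), if $r$ is small. This part of \eqref{duhamel} therefore has norm $O(T^{(1-d)/2})$ on $L^2\times L^2$.

For $u_1+u_2$, we first remove the times $s\lesssim\sqrt t$ by a smooth cutoff in $s/\sqrt t$. They contribute $O(t^{(1-d)/2})$ by \eqref{trivial}. The remaining amplitude satisfies the hypothesis of Lemma \ref{osc} with $T=t$. Together with \eqref{key}, this gives, on localized pairs,
$$
t^{d/2}|u_1+u_2|\lesssim\min(t^{1/2},P),
$$
with an extra factor $\log t$ if $d=2$. For $\gamma<1$, \eqref{sum} yields $\|u_1+u_2\|_\gamma\lesssim t^{-(d-1+\gamma)/2}$, with the same extra factor. When $d=2$ and $\gamma<1/3$, this is $O(t^{-2\gamma})$. When $d=4$, we already know that $\|u_1+u_2\|_1\lesssim t^{-2}$.

For $u_3$, the times $\tau\lesssim1$ contribute $O(t^{-2\gamma})$. The piece $\tau\sim T$ is bounded by $\min(T^{(1-d)/2},Tt^{-d}P^{d/2})$, by \eqref{late}. Thus \eqref{sum} gives
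$$
\|u_3\|_\gamma\lesssim t^{-2\gamma}\sum_{1\le T\le t}T^{\frac{1-d}2+\frac{d+1}d\gamma}\qquad(T\mbox{ dyadic}).
$$
The sum is bounded except in two cases. If $d=2$ and $\gamma\ge1/3$, the right-hand side is $O(t^{-(1+\gamma)/2}\log t)$. If $d=3$ and $\gamma\ge3/4$, it is $O(t^{-1-2\gamma/3}\log t)$, hence $O(t^{-1-\gamma/2})$. This proves (iv).

\subsection{The bound in Corollary \ref{lq}}
By Theorem \ref{main} and bilinear complex interpolation, it suffices to treat $q=2$. After a smooth truncation of $v$ and $w$ to the relevant frequencies,
$$
\|u(t)\|_{L^2}\lesssim\|v\|_{L^2([0,t];L^4)}\|w\|_{L^2([0,t];L^4)}.
$$
We use the Strichartz estimates $\|v\|_{L^{p_1}_tL^{p_2}_x}\lesssim\|f\|_{L^2}$, valid for $d\ge3$, $p_1\ge2$ and $\frac2{p_1}+\frac d{p_2}=\frac d2$ \cite{KT}.

If $d\ge4$, the case $p_1=2$ and Bernstein's inequality give the result with $\gamma=0$. If $d=2$ and $\gamma>1/2$, then $L^{2,\gamma}\subset L^{4/3}$, so $\|v(s)\|_{L^4}\lesssim\langle s\rangle^{-1/2}\|f\|_{L^{2,\gamma}}$, which suffices. If $d=3$ and $f$ is supported in $\{|y|\le R\}$, the $L^{8/3}_tL^4_x$ estimate and the $L^{4/3}\to L^4$ decay give
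$$
\|v\|_{L^2([S,2S];L^4)}\lesssim R^{1/4}\min\big((S/R^2)^{1/8},(R^2/S)^{1/4}\big)\|f\|_{L^2}.
$$
Schur's test in the dyadic parameters $S,R$ then gives $\|v\|_{L^2_tL^4_x}\lesssim\|f\|_{L^{2,1/4}}$ for general $f$. The same bounds hold for $w$.

\section{Lower bounds}\label{lower}

\subsection{A test on the profile}
We return to the original $a,b,c,m$. Up to a constant factor, $\widehat u(t,\xi)=e^{ita(\xi)}H(t,\xi)$, where
$$
H(t,\xi)\df\int_0^t\int e^{is\phi(\eta,\xi-\eta)}m(\eta,\xi-\eta)\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta\,ds .
$$
Fix $\xi_0$ and $\chi\in\mathcal C_0^\infty$. For $T\ge1$ and $0\le t\le T$,
\begin{equation}\label{test}
\left|\int H(t,\xi)\,\chi\big(\sqrt T(\xi-\xi_0)\big)\,d\xi\right|\lesssim\|u(t)\|_{L^\infty}.
\end{equation}
Indeed, $\omega\mapsto ta(\xi_0+\omega/\sqrt T)$ is an affine function plus a function with bounded derivatives on $\Supp\chi$. So the Fourier transform of $e^{-ita}\chi(\sqrt T(\cdot-\xi_0))$ is bounded in $L^1$. In particular, if the real part of some unimodular multiple of $H(t,\cdot)$ is at least $E>0$ on the ball $|\xi-\xi_0|\le t^{-1/2}$, then $\|u(t)\|_{L^\infty}\gtrsim Et^{-d/2}$.

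\subsection{Proof of Theorem \ref{range} (ii)}\mbox{}

\step{Step 1: focusing data.} The mixed Hessian of $\phi$ is $-\Hess[a]\neq0$, so there is a point where $m\phi\ne0$. Let $\varphi_1(\eta)\varphi_2(\zeta)$ be a nonnegative bump function with small support around it. Take $\widehat f=e^{-itb}\varphi_1$ and $\widehat g=e^{-itc}\varphi_2$, so that $f$ and $g$ are $O(t^\gamma)$ in $L^{2,\gamma}$. By \eqref{normal},
$$
iu(t,0)=\iint\frac m{i\phi}\,\varphi_1\varphi_2\,d\eta\,d\zeta+O(t^{-d/2}).
$$
The integral is a nonzero constant. Hence $N_\gamma(t)\gtrsim t^{-2\gamma}$.

\step{Step 2: data concentrated near a resonance.} In this step and the next, $(\eta_0,\zeta_0)\in\mathcal R$, $m_0=m(\eta_0,\zeta_0)\ne0$, $\xi_0=\eta_0+\zeta_0$, and $|\xi-\xi_0|\le t^{-1/2}$. Let $Q(\omega)=\frac12\omega^T(B_0+C_0)\omega$. Choose a bump function $\varphi\ge0$ supported in a closed ball on which $Q$, and therefore $\nabla Q$, does not vanish. For a large constant $\rho_0$ and $\rho_0\le\rho\le t^{1/4}/\rho_0$, set
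$$
\widehat f(\eta)=\varphi(\rho(\eta-\eta_0)),\qquad\widehat g(\zeta)=\varphi(-\rho(\zeta-\zeta_0)).
$$
These data are $O(\rho^{\gamma-d/2})$ in $L^{2,\gamma}$. With $\eta=\eta_0+\omega/\rho$, we have $\rho^2\phi(\eta,\xi-\eta)=Q(\omega)+O(1/\rho_0)$, also after differentiation in $\omega$. Integrating in $s$ produces the factor $(e^{it\phi}-1)/(i\phi)$. In the term containing $e^{it\phi}$, one integration by parts in $\omega$ gains $\rho^2/t\le1/\rho_0$. Therefore
$$
H(t,\xi)=\rho^{2-d}\left(im_0\int\frac{\varphi^2}Q\,d\omega+O(1/\rho_0)\right).
$$
By \eqref{test}, $N_\gamma(t)\gtrsim t^{-d/2}\rho^{2-2\gamma}$. The two extreme values of $\rho$ give
$$
N_\gamma(t)\gtrsim t^{-d/2}+t^{-(d-1+\gamma)/2}.
$$

\step{Step 3: the logarithms in dimension two.} Let $\varphi$ be a cutoff equal to $1$ on a small disc around $0$ and supported in its double. For an integer $J\ge1$ with $2^{5J}\le t$, take
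$$
\widehat f(\eta)=\sum_{j=0}^{J-1}\varphi(2^j(\eta-\eta_0)),\qquad
\widehat g(\zeta)=\sum_{j=0}^{J-1}\varphi(2^j(\zeta-\zeta_0)).
$$
Then $f$ and $g$ are $O(J)$ in $L^1$. They are $O(\sqrt J)$ in $L^{2,1}$, because the gradients of the summands live on disjoint annuli.

By (A1), $\eta\mapsto\phi(\eta,\xi-\eta)$ has a unique critical point near $\eta_0$. It lies at distance $O(t^{-1/2})$ from $\eta_0$, so $\widehat f(\eta)\widehat g(\xi-\eta)=J^2$ there, and the critical value $\Phi(\xi)$ is $O(t^{-1/2})$. The $\eta$-integral in $H$ is $O(J^2\langle s\rangle^{-1})$, by the $L^1$ bounds and Lemma \ref{osc} with $n=0$. In dimension two, the leading term of the stationary phase expansion has an error of order $s^{-2}$ times the $\mathcal C^4$ norm of the amplitude \cite[Theorem 7.7.5]{H2}. So the $\eta$-integral also equals
$$
J^2\beta(\xi)\frac{e^{is\Phi(\xi)}}s+O(2^{5J}s^{-2}),
$$
where $\beta$ is continuous, independent of $J$, and $\beta(\xi_0)\ne0$. We use the first estimate for $s\le2^{5J}$ and the second for $s\ge2^{5J}$:
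$$
H(t,\xi)=J^2\beta(\xi)\int_1^t\frac{e^{is\Phi(\xi)}}s\,ds+O(J^3)=J^2\beta(\xi)\log\min\big(t,|\Phi(\xi)|^{-1}\big)+O(J^3).
$$
The logarithm is at least $\frac12\log t-O(1)$. By \eqref{test}, $\|u(t)\|_{L^\infty}\gtrsim J^2t^{-1}\log t$, provided $J$ is at most a small multiple of $\log t$. Taking $J=1$ gives $N_\gamma\gtrsim t^{-1}\log t$ for all $\gamma$. Taking $J\sim\log t$ gives $N_1\gtrsim t^{-1}(\log t)^2$. (Under further hypotheses, the single logarithm is due to \cite[Theorem 2.1]{BG}.)

\subsection{Proof of Theorem \ref{range} (iii)}
Here $\phi=-\eta\cdot\zeta$, $\mathcal R=\{(0,0)\}$, and (A1) holds. In view of (i) and (ii), it remains to show that
\begin{equation}\label{model}
N_\gamma(t)\gtrsim t^{1-\frac d2-\gamma}\qquad\mbox{and}\qquad N_{\frac d2-1}(t)\gtrsim t^{2-d}\log t .
\end{equation}
Choose a nonzero $\varphi\in\mathcal C_0^\infty$ supported near $0$, with $\varphi\ge0$ and $\widehat\varphi\ge0$. Let $\mathcal D$ be a set of dyadic numbers in $[t^{-1/2},1]$, and let
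$$
\widehat f(\eta)=\widehat g(\eta)=e^{-it|\eta|^2/2}\sum_{\delta\in\mathcal D}\delta^{1-d}\varphi(\eta/\delta).
$$
Then
$$
iu(t,0)=\sum_{\delta,\delta'\in\mathcal D}\delta\delta'\int_0^t\iint e^{i\tau\delta\delta'\eta\cdot\zeta}\varphi(\eta)\varphi(\zeta)\,d\eta\,d\zeta\,d\tau .
$$
The inner double integral is nonnegative, and is bounded below when $\tau\delta\delta'$ is small. As $t\delta\delta'\ge1$, we get $|u(t,0)|\gtrsim(\#\mathcal D)^2$. On the other hand, stationary phase for $|y|\lesssim t\delta$ and integration by parts elsewhere give
$$
|f(y)|\lesssim t^{-d/2}\sum_{\delta\in\mathcal D}\delta^{1-d}\langle y/(t\delta)\rangle^{-M}.
$$
If $\mathcal D$ consists of one $\delta\sim t^{-1/2}$, then $\|f\|_{L^{2,\gamma}}^2\lesssim t^{\frac d2-1+\gamma}$, which proves the first bound in \eqref{model}. If $\mathcal D$ contains all admissible scales, then $\#\mathcal D\sim\log t$ and
$$
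|f(y)|\lesssim t^{-d/2}\big(t^{-1/2}+|y|/t\big)^{1-d}\langle y/t\rangle^{-1}.
$$
Hence $\|f\|^2_{L^{2,d/2-1}}\lesssim t^{d-2}\log t$, which proves the second bound.

The last assertion of Corollary \ref{lq} now follows from Bernstein's inequality. In the example with one scale, $\widehat u$ is supported in a ball of radius $O(t^{-1/2})$, so the best constant for $\|u(t)\|_{L^q}$ is $\gtrsim t^{\frac d{2q}+1-\frac d2-\gamma}$. The focusing data show that it is also $\gtrsim t^{-2\gamma}$. If $\gamma<\gamma_q$, one of these exceeds $t^{-\frac d2+\frac dq}$ by a power of $t$.

\subsection{Proof of Proposition \ref{necessity}}\mbox{}

\step{Proof of (i).} Let $(\eta_0,\zeta_0)$ be the degenerate point. Multiplying $m$ by a function in $\mathcal C_0^\infty$ increases $N_\gamma$ by at most a constant factor, since it amounts to a rapidly decaying superposition of translations of $f$ and $g$. So we may assume that $m\ge0$ and that $m=1$ near $(\eta_0,\zeta_0)$. Fix Schwartz data with $\widehat f(\eta)\widehat g(\zeta)=1$ on $\Supp m$. Then
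$$
\frac1T\int_0^T\operatorname{Re}H(t,\xi)\,dt=\int\frac{1-\cos(T\phi)}{T\phi^2}\,m\,d\eta,
$$
and the integrand is nonnegative. By \eqref{test},
\begin{equation}\label{average}
\frac1T\int_0^T\|u(t)\|_{L^\infty}\,dt\gtrsim T|\Omega|,
\end{equation}
where $\Omega$ is the set of $(\xi,\eta)$ with $|\xi-\xi_0|\le T^{-1/2}$, $\eta$ near $\eta_0$, and $|\phi(\eta,\xi-\eta)|\le1/T$.

Write $\eta=\eta_0+\omega$, with the second axis in the kernel of $B_0+C_0$, and let $V'=\nabla c(\zeta_0)-\nabla a(\xi_0)$. Then
\begin{gather*}
|\phi(\eta,\xi_0-\eta)|\lesssim\omega_1^2+|\omega|^3,\\
\nabla_\xi[\phi(\eta,\xi-\eta)]=V'-C_0\omega+O(|\omega|^2+T^{-1/2}).
\end{gather*}
Let $\kappa$ be small. If $V'\ne0$, consider the $\omega$ with $|\omega_1|\le\kappa T^{-1/4}$ and $|\omega_2|\le\kappa T^{-1/6}$. If $V'=0$, consider those with $|\omega_1|\le\kappa T^{-3/8}$ and $\kappa T^{-1/4}\le\omega_2\le2\kappa T^{-1/4}$.

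For each such $\omega$, the gradient in $\xi$ is nearly constant on the disc $|\xi-\xi_0|\le T^{-1/2}$. Its size is $\sim1$ in the first case and $\sim\kappa T^{-1/4}$ in the second. In both cases, the value of $\phi$ at the center is small compared with the gradient times the radius. The section of $\Omega$ therefore contains a strip of length $\sim T^{-1/2}$, of width $\gtrsim T^{-1}$ in the first case and $\gtrsim T^{-3/4}$ in the second. Integrating in $\omega$ gives $|\Omega|\gtrsim T^{-23/12}$ and $|\Omega|\gtrsim T^{-15/8}$ respectively. The left-hand side of \eqref{average} is thus $\gtrsim T^{-11/12}$, which proves (i).

\step{Proof of (ii).} Take $a=b=-c=\frac12|\cdot|^2$, so that $\phi=-\zeta\cdot\xi$. Let $e$ be a unit vector, and let $m=1$ near $(-e,e)$. Take $\widehat f=1$ near $-e$, and let $\widehat g$ and $\chi$ be nonnegative bump functions with small support around $e$. For $\sqrt t\,\xi\in\Supp\chi$,
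$$
iH(t,\xi)=\int\frac{1-e^{-it\zeta\cdot\xi}}{\zeta\cdot\xi}\,\widehat g(\zeta)\,d\zeta=\int\frac{\widehat g(\zeta)}{\zeta\cdot\xi}\,d\zeta+O(t^{-M}).
$$
The last integral is positive and of size $\sqrt t$. By \eqref{test} with $\xi_0=0$ and $T=t$, we obtain $\|u(t)\|_{L^\infty}\gtrsim t^{(1-d)/2}$.

\section{Appendix: an $L^2$ bound for oscillatory integrals}

The next lemma is a form of the $L^2$ boundedness of Fourier integral operators, due to H\"ormander \cite{H1} and Asada and Fujiwara \cite{AF}. We include a proof, since we rely on the uniformity of the constant.

\begin{lemma}\label{osc}
Let $n,k\ge0$ and $\lambda\ge1$, and let $\mathcal O$ be an open ball in $\R^n_p\times\R^n_{p'}\times\R^k_\theta$. Let $\Psi\in\mathcal C^\infty(\mathcal O)$ be real, with $|\partial^\alpha\Psi|\le C_\alpha$ for $|\alpha|\ge2$. Let $\beta\in\mathcal C_0^\infty(\mathcal O)$ satisfy $|\partial^\alpha\beta|\le C_\alpha\lambda^{|\alpha|/2}$ for all $\alpha$. Assume that
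$$
\left|\det\begin{pmatrix}\Psi_{pp'}&\Psi_{p\theta}\\ \Psi_{\theta p'}&\Psi_{\theta\theta}\end{pmatrix}\right|\ge\kappa_0>0\qquad\mbox{on }\Supp\beta .
$$
Then
$$
\left|\iiint e^{i\lambda\Psi}\beta\,F(p)G(p')\,dp\,dp'\,d\theta\right|\lesssim\lambda^{-\frac{n+k}2}\|F\|_{L^2}\|G\|_{L^2}.
$$
The constant depends only on $n,k,\kappa_0$, the $C_\alpha$ and the radius of $\mathcal O$. For $n=0$, the conclusion reads $|\int e^{i\lambda\Psi}\beta\,d\theta|\lesssim\lambda^{-k/2}$.
\end{lemma}

\begin{proof}
The differentials of the maps $\pi=(p,\Psi_p,\Psi_\theta)$ and $\pi'=(p',\Psi_{p'},\Psi_\theta)$ are bounded and Lipschitz, and have bounded inverses on $\Supp\beta$. After a partition of unity independent of $\lambda$, both maps are bi-Lipschitz on $\Supp\beta$.

Split $\beta=\sum_j\beta_j$ smoothly, where $j\in\mathbb Z^{2n+k}$ and $\beta_j$ is supported within $O(\lambda^{-1/2})$ of $\lambda^{-1/2}j$. For each nonzero piece, pick a point $X_j=(p_j,p_j',\theta_j)$ in its support. On this support, $\lambda\Psi$ differs from its first order Taylor polynomial at $X_j$ by a function with bounded derivatives at scale $\lambda^{-1/2}$. The operator $U_j$ with kernel $\int e^{i\lambda\Psi}\beta_j\,d\theta$ therefore has a kernel of the form
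$$
\lambda^{-k/2}\,e^{i\lambda(\Psi_p(X_j)\cdot p+\Psi_{p'}(X_j)\cdot p')}\,\widetilde\beta_j\big(\sqrt\lambda(p-p_j),\sqrt\lambda(p'-p_j')\big).
$$
Here $\widetilde\beta_j$ is supported in a fixed ball. By integration by parts in $\theta$, it is $O(\langle\sqrt\lambda\,\Psi_\theta(X_j)\rangle^{-M})$ with all its derivatives.

The product $U_j^*U_l$ vanishes unless $|p_j-p_l|\lesssim\lambda^{-1/2}$. Integrating by parts in $p$ and taking the Hilbert--Schmidt norm, we find
$$
\|U_j^*U_l\|\lesssim\lambda^{-n-k}\big\langle\sqrt\lambda\,(\pi(X_j)-\pi(X_l))\big\rangle^{-M}\lesssim\lambda^{-n-k}\langle j-l\rangle^{-M}.
$$
The same bound holds for $U_jU_l^*$, using $\pi'$. The Cotlar--Stein lemma gives $\|\sum_jU_j\|\lesssim\lambda^{-(n+k)/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

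\bibitem{AF} K. Asada and D. Fujiwara, \emph{On some oscillatory integral transformations in $L^2(\R^n)$}, Japan. J. Math. 4 (1978), 299--361.

\bibitem{BG1} F. Bernicot and P. Germain, \emph{Bilinear dispersive estimates via space-time resonances, I: the one-dimensional case}, Anal. PDE 6 (2013), 687--722.

\bibitem{BG} F. Bernicot and P. Germain, \emph{Bilinear dispersive estimates via space-time resonances, part II: dimensions 2 and 3}, arXiv:1310.3659.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{Deng} Y. Deng, \emph{Multispeed Klein--Gordon systems in dimension three}, arXiv:1602.01820.

\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, \emph{The Euler--Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017), 771--871.

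\bibitem{DIPP} Y. Deng, A. D. Ionescu, B. Pausader and F. Pusateri, \emph{Global solutions of the gravity-capillary water-wave system in three dimensions}, arXiv:1601.05685.

\bibitem{G} P. Germain, \emph{Global existence for coupled Klein--Gordon equations with different speeds}, arXiv:1005.5238.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), 414--432.

\bibitem{H1} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. 127 (1971), 79--183.

\bibitem{H2} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{Global solutions of quasilinear systems of Klein--Gordon equations in 3D}, arXiv:1208.2661.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

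\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{So} C. D. Sogge, \emph{Fourier integrals in classical analysis}, Cambridge University Press, 1993.

\bibitem{Zhu} X. Zhu, \emph{Global solutions of multispeed semilinear Klein--Gordon systems in space dimension two}, arXiv:2312.09596.

\end{thebibliography}

\end{document}
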